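\documentclass{amsart}
\usepackage{amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{gen}[thm]{}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\cDom}{\mathcal{CDOM}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Bh}{\mathcal{B}(H)}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\N}{\mathbb{Z}_{+}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sw}{S_{w(\beta)}}
\newcommand{\myqed}{\ \hfill \rule{2mm}{2mm}}
\newcommand{\noi}{\smallskip\noindent}

\begin{document}

\title[Near dominated operators without dilations]
{A dilation-free proof of the similarity theorem for operators near
completely polynomially dominated ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

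\begin{abstract}
Badea showed that an operator quadratically near one which is completely
polynomially dominated by $C$, with a finite bound, is similar to an
operator completely polynomially dominated by the direct sum of $C$ and a
weighted shift. We give a short, self-contained proof, with the same
similarity constant. It needs no extension, dilation or factorization
theorem for completely bounded maps. Paulsen's similarity theorem is not
assumed: it is proved in a page, by repeating one operation on finite
columns of vectors and separating two convex subsets of $\R^r$.
\end{abstract}

\maketitle

\section{Introduction}

\begin{gen}{\bf Preamble.}
Which Hilbert space operators are similar to contractions? Polynomial
boundedness, proposed by Halmos \cite{halmos}, is not enough
\cite{pisier:jams}. Its matrix-valued form is enough, by a theorem of
Paulsen \cite{paulsen:jfa}, who then extended his result to homomorphisms
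of operator algebras \cite{paulsen:pams}. Other sufficient conditions, due
to Rota \cite{rota} and Holbrook \cite{holbrook}, ask that the powers of
the operator be close to those of a model. The main theorem of Badea's
paper \cite{badea}, recalled as Theorem \ref{thm:main} below, unites the
two kinds of condition. The purpose of this note is to give an elementary
proof of it.

The proof in \cite{badea} begins with the Wittstock--Haagerup--Paulsen
factorization theorem for completely bounded maps. A new norm is then
defined, in the manner of Holbrook, as an infimum over decompositions of a
vector. One checks that this norm is equivalent, Hilbertian and adapted to
the operator, and one optimizes a parameter to get the constant. A second
route was pointed out by Paulsen and is mentioned, without details and
under a stronger nearness hypothesis, in \cite[Remark 4.6]{badea}: it goes
through his similarity theorem. This is the shortest route known to us,
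but the usual proof of that theorem consists again of the factorization
theorem followed by a quotient norm \cite{paulsen:book,pisier:book}. Nor
can the difficulty be bypassed, since Paulsen's criterion with its optimal
constant is a special case of Theorem \ref{thm:main}.

Here both the factorization and the quotient norm disappear. An
application of the Cauchy--Schwarz inequality removes the nearness
hypothesis. This is presumably the step Paulsen had in mind, and we claim
no novelty for it. It remains to find an inner product satisfying a family
of linear inequalities. Since the family is a convex cone, it is enough to
satisfy the inequalities \emph{one at a time}. For a single inequality we
write down a solution, an operator with at most two eigenvalues, and we
verify it by performing one operation $N$ times and dividing by $N$. This
argument, given in Section \ref{sec:proof}, is the contribution of the
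note. Besides linear algebra and square roots of positive operators, it
uses only the weak compactness of operator intervals and the separation of
convex sets in $\R^r$.

Its ingredients have precedents. Comparing columns of vectors through
scalar matrices, and then applying the Hahn--Banach theorem, is the method
of Pisier's proof of the factorization theorem \cite[Ch.~3]{pisier:book}.
The passage from one inequality to all of them is Ky Fan's minimax
argument \cite{fan}. The closest argument we know is in
\cite[Section 2]{openai}. There, for a finite matrix of spectral radius
less than one, separation and an equality of Gram matrices are used to
build a rational function on the disc which is extremal for the optimal
similarity to a contraction. We replace that function by a finite
repetition, and so need no restriction on the dimension, the spectrum or
the dominating operator. Reusing a ``catalyst'' until its cost is
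negligible is a standard device for ordered monoids \cite{fritz} and in
quantum algorithms \cite{bjy}. We have not seen it applied to similarity
problems.
\end{gen}

\begin{gen}{\bf Organization of the paper.}
Section 2 contains the definitions and Section 3 the statement of the
theorem. In Section 4 it is reduced to Theorem \ref{thm:renorm}, and some
consequences are listed in Section 5. Theorem \ref{thm:renorm} is proved in
Section \ref{sec:proof}. The whole proof is thus made of Sections 4 and
\ref{sec:proof}. The Banach space results of \cite{badea} are not
considered.
\end{gen}

\begin{gen}{\bf Preliminaries.}
Hilbert spaces are complex and nonzero, but need not be separable. Inner
products are linear in the first variable, and $\Bh$ is the algebra of
bounded operators on $H$.

\noi{\bf Matrix polynomials.} If $P(z)=\sum_n a_nz^n$ is a polynomial whose
coefficients are scalar $k\times l$ matrices, and $T\in\Bh$, we put
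$P(T)=\sum_n a_n\otimes T^n : H^l\to H^k$. The spaces $H^k$ carry the
Hilbert sum norm.

\noi{\bf Similarity.} For a class $\mathcal A$ of operators,
$C_{sim}(T,\mathcal A)$ is the infimum of $\|L\|\,\|L^{-1}\|$ over the
invertible $L\in\Bh$ with $L^{-1}TL\in\mathcal A$.
\end{gen}

\section{Dominance and nearness}

The two notions below, and the notation, come from \cite{badea}.

\begin{dfn}
An operator $T$ is \emph{completely polynomially dominated with bound} $M$
by an operator $A$, possibly acting on another Hilbert space, if
$$\|P(T)\|\le M\|P(A)\|$$
for every matrix polynomial $P$. The smallest such $M$ is $M_{cd}(T,A)$.
When $M=1$ the bound is not mentioned, and we write $T\in\cDom(A)$.
\end{dfn}

It makes no difference whether $P$ is required to be square, since rows or
columns of zeros can be added. The choice $P=1$ shows that $M\ge1$.

\begin{dfn}
Given $\beta:\N\to(0,\infty)$, we call $T,R\in\Bh$
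\emph{$\beta$-quadratically near} if
$$near_2(T,R,\beta):=\sup_{d\ge0}\Bigl\|\sum_{n=0}^d
\frac{(T^n-R^n)(T^n-R^n)^*}{\beta(n)^2}\Bigr\|^{1/2}<\infty .$$
\end{dfn}

The weighted shift attached to $\beta$ acts on the canonical basis of
$\ell_2$ by
$$\Sw e_n=\frac{\beta(n+1)}{\beta(n)}\,e_{n+1}\qquad(n\ge0).$$
As in \cite{badea}, it is understood to be bounded; see however Remark
\ref{rmk:unbounded}. For $\beta\equiv1$ it is the unilateral shift $S$.

\section{The main result}

The following is Theorem 3.3 of \cite{badea}.

\begin{thm}[Badea]\label{thm:main}
Let $T,R\in\Bh$, $C\in\B(H_c)$ and $\beta:\N\to(0,\infty)$. Assume that
$M=M_{cd}(R,C)$ and $s=near_2(T,R,\beta)$ are finite. Then there is an
invertible $L\in\Bh$ such that
$$L^{-1}TL\in\cDom(C\oplus\Sw)\quad\text{and}\quad
\|L\|\,\|L^{-1}\|\le M+\beta(0)s .$$
In particular, $C_{sim}(T,\cDom(C\oplus\Sw))\le M+\beta(0)s$.
\end{thm}

\section{A reduction of Theorem \ref{thm:main}}

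We deduce Theorem \ref{thm:main} from the next statement. It is Paulsen's
similarity theorem \cite{paulsen:pams} for singly generated algebras, and
it will be proved from scratch in Section \ref{sec:proof}.

\begin{thm}\label{thm:renorm}
Let $T\in\Bh$ be completely polynomially dominated with bound $\kappa$ by a
Hilbert space operator $A$. Then there is $Q\in\Bh$ with
$I\le Q\le\kappa^2I$ such that $Q^{1/2}TQ^{-1/2}\in\cDom(A)$.
\end{thm}

\begin{gen}\label{gen:red}
{\bf Theorem \ref{thm:renorm} implies Theorem \ref{thm:main}.}
Put $D_n=T^n-R^n$ and let $P(z)=\sum_{n=0}^da_nz^n$ be a matrix polynomial.
The operator
$$\sum_{n=0}^d a_n\otimes D_n=\sum_{n=0}^d
\bigl(I\otimes\beta(n)^{-1}D_n\bigr)\bigl(\beta(n)a_n\otimes I\bigr)$$
is the product of a row and a column. The row has norm at most $s$, by the
definition of $s$. The column has norm at most $\beta(0)\|P(\Sw)\|$,
because for every scalar vector $c$
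$$\beta(0)\,P(\Sw)(c\otimes e_0)=\sum_{n=0}^d\beta(n)\,a_nc\otimes e_n .$$
Hence
\begin{equation}\label{eq:cs}
\Bigl\|\sum_{n=0}^d a_n\otimes D_n\Bigr\|\le\beta(0)s\,\|P(\Sw)\| .
\end{equation}
The sum on the left is $P(T)-P(R)$, so that
$$\|P(T)\|\le M\|P(C)\|+\beta(0)s\|P(\Sw)\|
\le\bigl(M+\beta(0)s\bigr)\|P(C\oplus\Sw)\| .$$
Apply Theorem \ref{thm:renorm} with $A=C\oplus\Sw$ and
$\kappa=M+\beta(0)s$, and take $L=Q^{-1/2}$. \myqed
\end{gen}

\section{Some applications}

\noindent{\bf Powers near a factorized sequence.} The second Hilbert space
theorem of \cite{badea}, numbered 4.1 there, is obtained in the same way.

\begin{cor}
Let $T\in\Bh$ and $C_1\in\B(K)$, and let $V_2:H\to K$ and $V_1:K\to H$ be
bounded. Put $D_n=T^n-V_1C_1^nV_2$ and assume that
$$s=\sup_d\Bigl\|\sum_{n=0}^d\beta(n)^{-2}D_nD_n^*\Bigr\|^{1/2}<\infty .$$
Then $C_{sim}(T,\cDom(C_1\oplus\Sw))\le\|V_1\|\,\|V_2\|+\beta(0)s$.
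\end{cor}

Indeed, the proof of \eqref{eq:cs} does not depend on the form of $D_n$,
and the sum in \eqref{eq:cs} now equals
$P(T)-(I\otimes V_1)P(C_1)(I\otimes V_2)$. We conclude as in
\ref{gen:red}.

\noi{\bf Similarity to contractions.} The choice $P(z)=z$ shows that
$\cDom(A)$ consists of contractions whenever $A$ is a contraction. So
Theorem \ref{thm:main}, with $\beta\equiv1$, shows that an operator
quadratically near one similar to a contraction is itself similar to a
contraction. For $R=C=0$ this gives Rota's theorem. For $R=T$ and $C=S$,
since $\|P(S)\|=\sup_{|z|=1}\|P(z)\|$, it gives the following.

\begin{cor}[Paulsen]
If $\|P(T)\|\le M\sup_{|z|=1}\|P(z)\|$ for all matrix polynomials $P$, then
$\|L^{-1}TL\|\le1$ for some invertible $L$ with $\|L\|\,\|L^{-1}\|\le M$.
\end{cor}

\section{Proof of Theorem \ref{thm:renorm}}\label{sec:proof}

A \emph{column} is an element $x=(x_1,\dots,x_l)$ of $H^l$, for some
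$l\ge1$, and $(x,y)$ denotes the concatenation of two columns. Let $G_x$ be
the positive finite rank operator $h\mapsto\sum_j\langle h,x_j\rangle x_j$.
Then
$$G_{(x,y)}=G_x+G_y,\qquad
\tr(QG_x)=\sum_j\langle Qx_j,x_j\rangle\quad(Q\in\Bh).$$
For columns $x$ and $y$, write
$$x\to y\quad\text{if } y=P(T)x \text{ for a matrix polynomial } P
\text{ with }\|P(A)\|\le1 .$$
Put $\QQ=\{Q\in\Bh: I\le Q\le\kappa^2I\}$. We look for $Q\in\QQ$ such that
\begin{equation}\label{eq:goal}
\tr\bigl(Q(G_x-G_y)\bigr)\ge0
\end{equation}
whenever $x\to y$.

\begin{gen}{\bf Three rules.}
\begin{itemize}
\item[(a)] If $x\to y$, then $\|y\|\le\kappa\|x\|$.
\item[(b)] The relation $\to$ is reflexive and transitive. If $x\to y$ and
$x'\to y'$, then $(x,x')\to(y,y')$, and $tx\to ty$ for every scalar $t$.
\item[(c)] If $G_x=G_y$, then $x\to y$. In particular, the entries of a
column may be reordered.
\end{itemize}
Rule (a) is the hypothesis of the theorem. Rule (b) follows by taking
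products and direct sums of matrix polynomials. Rule (c) is Douglas's lemma
\cite{douglas} in finite dimension. To prove it, note that
$\sum_j|\langle x_j,h\rangle|^2=\langle G_xh,h\rangle$. Thus, if $x\in H^l$
and $y\in H^k$ satisfy $G_x=G_y$, then
$$(\langle x_j,h\rangle)_j\longmapsto(\langle y_i,h\rangle)_i
\qquad(h\in H)$$
is a well-defined linear isometry from a subspace of $\C^l$ into $\C^k$.
Extending it by zero on the orthogonal complement, we get a scalar matrix
$U$ with $\|U\|\le1$ and $y_i=\sum_jU_{ij}x_j$. Take for $P$ the constant
$U$.
\end{gen}

\begin{gen}\label{gen:one}{\bf One inequality at a time.}
Fix $x\to y$. We show that \eqref{eq:goal} holds for some $Q\in\QQ$
depending on $x$ and $y$. Diagonalize the finite rank self-adjoint operator
$G_x-G_y$, and write its positive and negative parts as $G_u$ and $G_v$.
Here $u$ and $v$ are columns, possibly zero, and the entries of $u$ are
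orthogonal to those of $v$. From $G_x-G_y=G_u-G_v$ we get
$G_{(u,y)}=G_{(v,x)}$. By (c) and (b),
$$(u,y)\to(v,x)\to(v,y).$$
So $u$ can be turned into $v$ in the presence of $y$, and $y$ is given back
unchanged. The same $y$ can therefore serve for $N$ copies of $u$, one
after the other. By (b) and (c) again,
$$(\underbrace{u,\dots,u}_{N},y)\to(v,u,\dots,u,y)\to\cdots\to
(\underbrace{v,\dots,v}_{N},y).$$
By transitivity and a single use of (a),
$$N\|v\|^2+\|y\|^2\le\kappa^2\bigl(N\|u\|^2+\|y\|^2\bigr).$$
Dividing by $N$ and letting $N\to\infty$, we obtain
$\|v\|\le\kappa\|u\|$. Let $Q$ be $\kappa^2I$ on the span of the entries of
$u$, and $I$ on its orthogonal complement. Then $Q\in\QQ$ and
$$\tr\bigl(Q(G_x-G_y)\bigr)=\tr\bigl(Q(G_u-G_v)\bigr)
=\kappa^2\|u\|^2-\|v\|^2\ge0 .$$
\end{gen}

\begin{gen}{\bf All the inequalities at once.}
By (b), the set $\Gamma=\{G_x-G_y: x\to y\}$ is a convex cone. In the weak
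operator topology the convex set $\QQ$ is compact, and the real functions
$Q\mapsto\tr(QZ)$, $Z\in\Gamma$, are continuous on it. Suppose that no
$Q\in\QQ$ makes them all nonnegative. By compactness the same is true for
finitely many $Z_1,\dots,Z_r\in\Gamma$. This means that the compact convex
set
$$\bigl\{\bigl(\tr(QZ_1),\dots,\tr(QZ_r)\bigr):Q\in\QQ\bigr\}\subset\R^r$$
does not meet $[0,\infty)^r$. Separating the two sets strictly by a
hyperplane, we find $t_1,\dots,t_r\ge0$ with
$\tr\bigl(Q\sum_jt_jZ_j\bigr)<0$ for every $Q\in\QQ$. As
$\sum_jt_jZ_j\in\Gamma$, this contradicts \ref{gen:one}. Hence one
$Q\in\QQ$ satisfies \eqref{eq:goal} for all pairs $x\to y$.
\end{gen}

\begin{gen}{\bf The similarity.}
Put $T_1=Q^{1/2}TQ^{-1/2}$. If $\|P(A)\|\le1$, then $x\to P(T)x$ for every
column $x$ of the right length, and \eqref{eq:goal} reads
$$\|(I\otimes Q^{1/2})P(T)x\|\le\|(I\otimes Q^{1/2})x\| .$$
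In other words, $\|P(T_1)\|\le1$. For an arbitrary $P$, apply this to $P/t$
with $t>\|P(A)\|$ to get $\|P(T_1)\|\le\|P(A)\|$. Theorem
\ref{thm:renorm}, and with it Theorem \ref{thm:main}, is proved. \myqed
\end{gen}

\begin{rmk}\label{rmk:unbounded}
The operator $A$ entered only through rules (a)--(c). Consequently Theorem
\ref{thm:main} remains true, with the same proof, for an unbounded $\Sw$,
if $\|P(\Sw)\|\in[0,\infty]$ denotes the norm on finitely supported
sequences. The proof also gives Paulsen's theorem for any unital completely
bounded homomorphism $\varphi$ from a unital operator algebra into $\Bh$.
One takes $\kappa=\|\varphi\|_{cb}$ and lets $x\to y$ mean that
$y=[\varphi(a_{ij})]x$ with $\|[a_{ij}]\|\le1$.
\end{rmk}

\end{document}
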